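\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\inv}{^{-1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[KMS states and $K$-theory of Toeplitz algebras]{KMS states and the $K$-theory of Toeplitz algebras of quasi-lattice ordered groups}
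\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Pimsner's theorem on the $K$-theory of Toeplitz algebras does not extend to product systems over quasi-lattice orders, even when the fibres are one-dimensional. We construct a quasi-lattice ordered group whose reduced Toeplitz algebra has a unique KMS state at every low temperature, while each of its groups $K_0$ and $K_1$ contains every countable torsion-free abelian group. Hence the Baum--Connes hypothesis in the $K$-theory formula of Cuntz, Echterhoff and Li cannot be removed, even rationally. The failure can be seen in the values that the KMS states take on a single invariant projection. For the universal Toeplitz algebra we obtain finitely generated counterexamples, by combining property (T) with the positivity inequality used by Gazdag, Laca and Larsen to exhibit a KMS-gap.
\end{abstract}

\maketitle

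\section{Introduction}

The Toeplitz algebra $\T(X)$ of a $C^*$-correspondence $X$ is governed by the coefficient algebra $A$ in two ways. The inclusion $A\subset\T(X)$ is an isomorphism in $K$-theory \cite{Pi97}, and the KMS states of quasi-free dynamics are determined by traces on $A$ \cite{LN04}. One of the basic questions about the Nica-Toeplitz algebra $\NT(X)$ of a product system over a monoid $P$ \cite{F02} is how much of this remains true.

The statement about KMS states is well understood. Afsar, Larsen and Neshveyev \cite{ALN} showed that, when $(G,P)$ is quasi-lattice ordered, the gauge-invariant KMS states correspond to the traces on $A$ that satisfy a system of inequalities. Gazdag, Laca and Larsen \cite{GLL} took up this positivity condition for right LCM monoids and reduced it to the atoms in many cases. For one-dimensional fibres $\NT(X)$ is Nica's universal algebra $C^*(P)$, and for the dynamics given by a length function $\ell$ the condition reads
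\begin{equation}\label{eq:pos}
\sum_{K\subset J}(-1)^{|K|}e^{-\beta\ell(\vee K)}\geq0\qquad\text{for all finite }J\subset P,
\end{equation}
where subsets with no upper bound are omitted. Above the critical inverse temperature there is exactly one KMS state, just as there is one tracial state on $\C$ \cite{BLRS}. Below it, the inequality for a pair of atoms can open a gap in the set of inverse temperatures \cite[Section 6]{GLL}.

The statement about $K$-theory predicts that the reduced Toeplitz algebra $\T(P)$ of a quasi-lattice ordered group satisfies
\begin{equation}\label{eq:formula}
K_0(\T(P))=\Z[1],\qquad K_1(\T(P))=0 .
\end{equation}
This is classical for $\N$, and due to Cuntz for free monoids \cite{Cu81}. Cuntz, Echterhoff and Li \cite{CEL13,CEL15} proved it whenever $G$ satisfies the Baum--Connes conjecture with coefficients, and Li \cite{Li22} showed that it is enough for $P$ to embed in some such group. If $G$ is also $K$-amenable, then the formula holds for $C^*(P)$. The parallel between $K$-theory and low temperature equilibrium has been studied by Laca, Neshveyev and Yamashita \cite{LNY}, who found no simple relation for arbitrary $C^*$-dynamical systems. For quasi-lattice orders, however, we know of no earlier example in which \eqref{eq:formula} fails.

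In this article we show that it can fail badly. Our main result, Theorem~\ref{thm:main}, provides a torsion-free quasi-lattice ordered group $(G,P)$, with a length function of finite critical inverse temperature, for which
\[
K_0(\T(P))\supset\bigoplus_{\N}\Q\qquad\text{and}\qquad K_1(\T(P))\supset\bigoplus_{\N}\Q .
\]
The KMS states record the failure. Under the Baum--Connes hypothesis, the value of the low temperature KMS$_\beta$ state on an invariant projection is a Laurent polynomial in $e^{-\beta}$. In our example there is an invariant projection for which this value is a power series with infinitely many nonzero terms.

The monoid in Theorem~\ref{thm:main} is Noetherian but has infinitely many atoms. For the universal algebra we can do with finitely many. In Theorem~\ref{thm:T} we show that property (T) and the two-element case of \eqref{eq:pos} force $C^*(P)$ to have direct summands, and we deduce that both $K$-groups of $C^*(P)$ have infinite rank for some finitely generated lattice ordered monoids. We do not know whether \eqref{eq:formula} itself can fail for a finitely generated Noetherian monoid, and our methods say nothing about its validity for Artin monoids.

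Several ideas are taken from earlier work. The use of the spectral projection of an expander to contradict the Baum--Connes conjecture is due to Higson, Lafforgue and Skandalis \cite{HLS}, see also \cite{WY}. We place the expanders in a group by means of Osajda's theorem \cite{Os}. Our passage from posets to monoids is an equivariant form of the interval monoids of Dehornoy and Wehrung \cite{DW,We}. The classes in $K_1$ are detected by the winding number of Exel and Loring \cite{EL}, and the mechanism that makes our classes divisible is that of the Bunce--Deddens algebras. The point of our construction is to realise these phenomena inside the Toeplitz algebra of a monoid, where the coefficient algebra cannot be chosen and the spectral gap has to hold along every orbit.

The paper is organised as follows. Section~\ref{sec:background} contains background, and the observation about Laurent polynomials. In Section~\ref{sec:posets} we attach a quasi-lattice ordered group to a free action of a group $\Gamma$ on a suitable poset, and we give criteria for $K$-theory classes coming from $\Gamma$ to be nonzero. In Section~\ref{sec:expanders} we build such a poset from expanders and find a large algebra of sequences of matrices inside the resulting Toeplitz algebra. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:T}, which is independent of Sections~\ref{sec:posets}--\ref{sec:main}, treats the universal algebra.

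\section{Background}\label{sec:background}

\subsection{Quasi-lattice orders and their $C^*$-algebras}
All groups acting on $C^*$-algebras are countable and discrete. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

A submonoid $P$ of a group $G$ with $P\cap P\inv=\{e\}$ defines a left-invariant partial order, in which $g\leq h$ means $g\inv h\in P$. The pair $(G,P)$ is \emph{quasi-lattice ordered} if any two elements $g,h\in G$ with a common upper bound have a least one, denoted $g\vee h$; this is equivalent to the definition in \cite{N92}. It is \emph{lattice ordered} if any two elements have a least upper bound and a greatest lower bound. The \emph{reduced Toeplitz algebra} $\T(P)$ is generated by the isometries $V_p\delta_r=\delta_{pr}$ on $\ell^2(P)$. The algebra $C^*(P)$ is universal for Nica covariant isometric representations of $P$.

Let $\lambda$ be the left regular representation of $G$ and let $E_g$ be the projection of $\ell^2(G)$ onto $\ell^2(gP)$. Then $\lambda_gE_h\lambda_g^*=E_{gh}$, and $E_gE_h$ is $E_{g\vee h}$ or $0$. Put
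\[
D=\clsp\{E_g:g\in G\},\qquad B_H=\clsp\{E_g\lambda_h:g\in G,\ h\in H\}\quad\text{for a subgroup }H\subset G.
\]
The algebra $D$ is commutative and AF, so $K_1(D)=0$, and $K_0(D)$ is generated by the classes $[E_g]$. Each subspace $\ell^2(Hg)$ is invariant under $B_H$ and carries the regular representation induced from evaluation at $g$. These evaluations separate the elements of $D$, so $B_H=D\rtimes_rH$. The operator $E_eE_g\lambda_hE_e$ is either zero or equal to $V_pV_{h\inv p}^*$ with $p=e\vee g\vee h$. Therefore
\begin{equation}\label{eq:corner}
\T(P)=E_eB_GE_e .
\end{equation}

\subsection{KMS states and ranks of projections}

\begin{defn}
A \emph{weight} on $(G,P)$ is a homomorphism $\ell:G\to\Z$ that is strictly positive on $P\setminus\{e\}$ and such that $Z(\beta)=\sum_{p\in P}e^{-\beta\ell(p)}$ is finite for some $\beta$. The infimum of these $\beta$ is the critical inverse temperature $\beta_c$.
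\end{defn}

A monoid with a weight is Noetherian. The weight defines a time evolution by $\sigma_t(V_p)=e^{it\ell(p)}V_p$. For $\beta>\beta_c$ there is a unique KMS$_\beta$ state \cite[Theorem 3.5]{BLRS}, namely
\begin{equation}\label{eq:gibbs}
\phi_\beta(x)=\frac1{Z(\beta)}\sum_{p\in P}e^{-\beta\ell(p)}\langle x\delta_p,\delta_p\rangle .
\end{equation}
The following consequence of \cite{CEL13} is not needed in our proofs, but it explains how these states can detect a failure of the Baum--Connes hypothesis.

\begin{prop}\label{prop:laurent}
Let $\ell$ be a weight on $(G,P)$ and suppose that $G$ satisfies the Baum--Connes conjecture with coefficients. If $f\in\T(P)$ is a $\sigma$-invariant projection, then for $\beta>\beta_c$ the function $\beta\mapsto\phi_\beta(f)$ is a Laurent polynomial in $e^{-\beta}$ with integer coefficients.
\end{prop}

\begin{proof}
The hypothesis passes to the subgroup $H=\ker\ell$, and averaging over $\sigma$ shows that $f\in B_H$. The projections $E_g$ are linearly independent, closed under nonzero products, and permuted freely by $H$. By \cite[Section 3]{CEL13} their classes generate $K_0(B_H)$.

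Each set $P\cap\ell\inv(n)$ is finite, so $B_H$ acts by compact operators on $\ell^2(\ell\inv(n))$. Taking ranks gives homomorphisms $\rho_n:K_0(B_H)\to\Z$, and
\[
\sum_n\rho_n[E_g]\,e^{-\beta n}=e^{-\beta\ell(g)}Z(\beta),\qquad \sum_n\rho_n[f]\,e^{-\beta n}=\phi_\beta(f)Z(\beta).
\]
The result follows on writing $[f]$ as an integral combination of the $[E_g]$.
\end{proof}

\section{Quasi-lattice orders from posets}\label{sec:posets}

Throughout this section $\Gamma$ is a group acting freely by order automorphisms on a nonempty countable poset $\E$, and we assume that
\begin{enumerate}
\item[(P1)] any two elements of $\E$ with a common upper bound have a least one;
\item[(P2)] for each $x\in\E$ the number $n(x)=|\{y\in\E:y<x\}|$ is finite.
\end{enumerate}
The function $n$ is $\Gamma$-invariant and strictly increasing.

\subsection{A tree of posets}
Choose a set $O=\{o_0,o_1,\dots\}$ of representatives for the orbits, with $o_0$ minimal in $\E$. Let $F$ be the free group on generators $t_o$ for $o\in O\setminus\{o_0\}$, put $t_{o_0}=e$, and let
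\[
G=\Gamma*F .
\]
We identify $\gamma o\in\E$ with $\gamma t_o\in G$. Thus $\E$ becomes a subset of $G$ that is invariant under left multiplication by $\Gamma$. To each coset $g\Gamma$ corresponds a \emph{cell} $g\E$, which inherits a well-defined order from $\E$.

Consider the bipartite graph whose vertices are the points of $G$ and the cells, each point being joined to the cells that contain it. The neighbours of a point $h$ are the cells $ht_o\inv\E$ for $o\in O$. So this is the Bass--Serre tree \cite{Se} of the graph of groups with two vertices, carrying $\{e\}$ and $\Gamma$, and with one trivial edge group for each $o\in O$.

For $g,h\in G$ let $g=g_0,C_1,g_1,\dots,C_k,g_k=h$ be the geodesic in this tree. We write $g\leq h$ if $g_{i-1}<g_i$ in the cell $C_i$ for every $i$, and we put $P=\{g\in G:e\leq g\}$.

\begin{prop}\label{prop:qlo}
The relation $\leq$ is a left-invariant partial order on $G$ that extends the order of $\E$, and $(G,P)$ is quasi-lattice ordered. There is a weight $\ell$ on $(G,P)$ that vanishes on $\Gamma$.
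\end{prop}

\begin{proof}
The relation is reflexive, antisymmetric and left-invariant, and it extends the order of $\E$. Suppose $g<h<z$, and concatenate the two geodesics. The result is a geodesic unless it contains a segment $x,C,h,C,y$. In that case $x<h<y$ in $C$, and replacing the segment by $x,C,y$ gives a geodesic. Either way $g<z$. So $\leq$ is the partial order defined by the monoid $P$.

Suppose now that $g$ and $h$ have a common upper bound, and let $g_0,C_1,\dots,C_k,g_k$ be the geodesic from $g$ to $h$. Let $a$ be the largest index with $g_0<\dots<g_a$, and let $b$ be the smallest index with $g_b>\dots>g_k$. Then $a\leq b$. Let $z$ be any common upper bound, and consider the median of $g,h,z$ in the tree.

If the median is a point $g_i$, then the geodesics from $g$ and $h$ to $z$ both pass through $g_i$. Hence $b\leq i\leq a$, so $a=b=i$ and $g_a\leq z$. If the median is a cell $C_i$, let $z'\in C_i$ be the next vertex in the direction of $z$. Then $i-1\leq a\leq b\leq i$, and $g_{i-1},g_i<z'\leq z$.

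If $a=b$, then in both cases $g_a\leq z$, so $g_a$ is the least upper bound of $g$ and $h$. If $a<b$, then $b=a+1$ and the median is $C_b$ for every choice of $z$. By (P1) the points $g_a$ and $g_b$ have a least upper bound $w$ in $C_b$, and $w\leq z'\leq z$. So $w=g\vee h$.

To construct the weight, define a $\Gamma$-invariant function $w:\E\to\N_0$ by induction on $n(x)$. Put $w=0$ on minimal elements, and otherwise put
\[
w(o_k)=k+n(o_k)+\max\{w(x):x<o_k\}.
\]
Let $\ell:G\to\Z$ be the homomorphism with $\ell(\Gamma)=0$ and $\ell(t_o)=w(o)$, so that $\ell=w$ on $\E$. By the definition of the order, $P$ is generated by the elements $x\inv o_k$ with $k\geq1$ and $x<o_k$ in $\E$. Each of them satisfies $\ell(x\inv o_k)\geq k+n(o_k)$. Hence the sum of $3^{-\ell}$ over these generators is at most
\[
\sum_{k\geq1}n(o_k)3^{-k-n(o_k)}\leq\sum_{k\geq1}3^{-k-1}=\tfrac16 ,
\]
and so $Z(\log3)\leq 6/5$.
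\end{proof}

For $g\in G$ let $\bar g$ be the point of the cell $\E$ that is nearest to $g$ in the tree. The geodesic from $g$ to any $x\in\E$ passes through $\bar g$, so
\begin{equation}\label{eq:gate}
x\leq g\iff x\leq\bar g\leq g,\qquad\qquad g\leq x\iff g\leq\bar g\leq x .
\end{equation}

\subsection{Detecting classes in $K$-theory}
Let $K_0^D$ denote the image of $K_0(D)$ in $K_0(B_\Gamma)$.

\begin{lem}\label{lem:PV}
The map $K_1(B_\Gamma)\to K_1(B_G)$ is injective, and the kernel of $K_0(B_\Gamma)\to K_0(B_G)$ is contained in $K_0^D$.
\end{lem}

\begin{proof}
The group $G$ is the fundamental group of a graph of groups with one vertex, carrying $\Gamma$, and with one loop with trivial group for each generator $t_o$. Pimsner's theorem on reduced crossed products by groups acting on trees \cite{Pi86} gives exact sequences
\[
\bigoplus_{o\neq o_0}K_i(D)\longrightarrow K_i(D\rtimes_r\Gamma)\longrightarrow K_i(D\rtimes_rG),\qquad i=0,1 .
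\]
On the summand indexed by $o$, the first map is $1-(t_o)_*$ followed by the map induced by $D\subset D\rtimes_r\Gamma$. Since $K_1(D)=0$, both assertions follow.
\end{proof}

For $y\in\E$ let $\pi_y$ be the representation of $B_\Gamma$ on $\ell^2(\Gamma y)$. By \eqref{eq:gate}, for every $h\in G$,
\begin{equation}\label{eq:piE}
\pi_y(E_h)=\begin{cases}\pi_y(E_{\bar h})&\text{if }h\leq\bar h,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $x\in\E$ the projection $\pi_y(E_x)$ has rank
\[
r_x(y)=|\{\gamma\in\Gamma:x\leq\gamma y\}|=|\{x'\in\Gamma x:x'\leq y\}|,
\]
which is finite by (P2). So $\pi_y(B_\Gamma)$ consists of compact operators, and we obtain a rank homomorphism $\rk_y:K_0(B_\Gamma)\to\Z$. It depends only on the orbit of $y$.

\begin{lem}\label{lem:rank}
Let $\xi\in K_0^D$, and suppose that $\rk_y(\xi)=0$ whenever $y$ is not maximal in $\E$. Then $\rk_y(\xi)=0$ for all $y$ outside a finite union of orbits.
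\end{lem}

\begin{proof}
By \eqref{eq:piE} there are integers $m_o$, almost all zero, such that $\rk_y(\xi)=\sum_{o\in O}m_or_o(y)$ for all $y$. We have $r_o(o)=1$. If $o'\neq o$ and $r_{o'}(o)\neq0$, then $o'$ is not maximal and $n(o')<n(o)$.

Suppose that $m_o\neq0$ for some non-maximal $o$, and choose such an $o$ with $n(o)$ as small as possible. Then $\rk_o(\xi)=m_o\neq0$, contrary to the hypothesis. So only maximal $o$ occur in the sum, and for these $r_o$ is the characteristic function of $\Gamma o$.
\end{proof}

\section{A monoid built from expanders}\label{sec:expanders}

\subsection{The graphs}
Let $r\equiv1\pmod{68}$ be a large prime. Lubotzky, Phillips and Sarnak \cite{LPS} construct elements $g_1,\dots,g_9$ of $PSL_2(\FF_r)$ whose Cayley graph is $18$-regular, has girth at least $2\log_{17}r$, and has adjacency operator of norm at most $2\sqrt{17}$ on the orthogonal complement of the constants. Consider the $14$-regular Cayley graph defined by $g_1,\dots,g_7$ alone. On the complement of the constants its adjacency operator has norm at most
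\begin{equation}\label{eq:gap}
2\sqrt{17}+4<13 .
\end{equation}
In particular this graph is connected and has diameter at most $C\log r$, for an absolute constant $C$.

Our graphs are indexed by pairs $\nu=(j,n)\in\N_0\times\N$. Put $I_\nu=(\Z/n!\Z)^2$, choose a prime $r_\nu$ as above with $\log r_\nu\geq n!$, and let $\Theta_\nu$ be the Cayley graph of $PSL_2(\FF_{r_\nu})\times I_\nu$ with respect to the nine generators
\[
(g_1,0),\ \dots,\ (g_7,0),\quad(g_8,(1,0)),\quad(g_9,(0,1)).
\]
An oriented edge given by the $a$-th generator is said to be of \emph{type} $a$. Let $c=(c_1,c_2):\Theta_\nu\to I_\nu$ be the projection. Edges of type at most $7$ stay in the fibres of $c$, and each fibre is a copy of the $14$-regular graph above.

The graph $\Theta_\nu$ covers the $18$-regular graph, so its girth is at least $2\log_{17}r_\nu$. It is connected, with diameter at most $C\log r_\nu+2\,n!$. Hence the ratio of diameter to girth is bounded. We enumerate the indices $\nu$ and choose the primes so large, one after another, that the numbers $\lfloor\girth(\Theta_\nu)/6\rfloor$ exceed $1$ and increase strictly.

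\subsection{The group}
A \emph{labelling} of a graph over a set $S$ assigns to each oriented edge an element of $S\sqcup S\inv$, so that opposite orientations have inverse labels. A labelling of $\bigsqcup_\nu\Theta_\nu$ satisfies $C'(1/6)$ if distinct edges leaving a vertex have distinct labels, and no non-backtracking path in any $\Theta_\nu$ of length at least $\girth(\Theta_\nu)/6$ has the same label as a different path in $\bigsqcup_\mu\Theta_\mu$. Osajda's theorem \cite{Os} states that a sequence of finite connected graphs of bounded degree, with bounded ratio of diameter to girth and with girths growing as above, has a $C'(1/6)$ labelling over a finite set.

Take such a labelling and refine it, giving an edge of type $a$ and label $s$ the new label $(a,s)$. The condition $C'(1/6)$ persists, since the new labels determine the old ones. Let $S=S_1\sqcup\dots\sqcup S_9$ be the finite set of new labels that occur, sorted by type, and define
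\[
\Gamma=\langle\, S\mid\text{labels of closed paths in the graphs }\Theta_\nu\,\rangle .
\]
We use two facts from graphical small cancellation theory \cite{Ol,Gr,GS}. The group $\Gamma$ is torsion-free. Moreover, every label-preserving map from $\Theta_\nu$ to the Cayley graph of $\Gamma$, whose edges run from $x$ to $xs$, is an isometric embedding with convex image. We fix one such map for each $\nu$ and regard $\Theta_\nu$ as a subset of $\Gamma$. By convexity, every edge of the Cayley graph joining two points of $\Theta_\nu$ is an edge of $\Theta_\nu$.

\begin{lem}\label{lem:forest}
If $(\gamma,\nu)\neq(\gamma',\nu')$, then $\gamma\Theta_\nu\cap\gamma'\Theta_{\nu'}$ spans a forest in the Cayley graph of $\Gamma$.
\end{lem}

\begin{proof}
A cycle in the intersection, starting at a point $x$, pulls back to paths in $\Theta_\nu$ and $\Theta_{\nu'}$ that start at $\gamma\inv x$ and $\gamma'^{-1}x$. They have the same label, and their length is at least $\girth(\Theta_\nu)$. By $C'(1/6)$ they are the same path, so $\nu=\nu'$ and $\gamma=\gamma'$.
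\end{proof}

\subsection{The poset}
We now mark some of the vertices. Let $\Sigma=\{*\}\sqcup(\N_0\times\N)$, and let $\Gamma$ act on $\Gamma\times\Sigma$ by left translation in the first coordinate. For $\nu=(j,n)$ define the finite set
\[
\theta_\nu=(\Theta_\nu\times\{*\})\ \cup\ \{(x,(j,k)):x\in\Theta_\nu,\ 1\leq k\leq n,\ k!\mid c_2(x)\}.
\]
Let $\E$ consist of the one-point subsets of $\Gamma\times\Sigma$ and the nonempty intersections of translates $\gamma\theta_\nu$, ordered by inclusion. Here a single translate counts as an intersection.

The elements of $\E$ are finite sets, so (P2) holds. Since $\Gamma$ is torsion-free, it acts freely on $\E$. If two distinct elements of $\E$ have a common upper bound, then the intersection of all the translates that contain both is their least upper bound. So (P1) holds. By Lemma~\ref{lem:forest}, the sets $\gamma\theta_\nu$ are pairwise distinct and maximal in $\E$.

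Let $(G,P)$ and $\ell$ be given by Proposition~\ref{prop:qlo}, with $o_0=\{(e,*)\}$. Under the inclusion $\E\subset G$, the set $\{(x,*)\}$ becomes the element $x\in\Gamma$. For $g\in G$ put
\[
F(g)=\{(x,\sigma)\in\Gamma\times\Sigma:\{(x,\sigma)\}\leq g\},\qquad X(g)=\{x\in\Gamma:x\leq g\}.
\]
Then $F(\gamma g)=\gamma F(g)$, and $X(g)=\{x:(x,*)\in F(g)\}$. By \eqref{eq:gate}, $F(g)$ equals $\bar g\in\E$ if $\bar g\leq g$, and is empty otherwise. Since $\theta_\nu$ is maximal, $F(g)=\theta_\nu$ if and only if $g\in\theta_\nu P$.

The set $\Gamma g\cap P$ consists of the points $x\inv g$ with $x\in X(g)$. We use this to identify $\ell^2(\Gamma g\cap P)$ with $\ell^2(X(g))$. Collecting the orbits along which $F$ is a translate of $\theta_\nu$, we obtain a decomposition
\begin{equation}\label{eq:decomp}
\ell^2(P)=H'\oplus\bigoplus_\nu\ell^2(\Theta_\nu)\otimes\ell^2(P),\qquad \delta_x\otimes\delta_p=\delta_{x\inv\theta_\nu p}.
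\end{equation}
Here $H'$ is the sum of the spaces $\ell^2(X(g))$ over the remaining orbits. For those orbits $F(g)$ is empty, or a point, or contained in two distinct translates. So $X(g)$ spans a forest, by Lemma~\ref{lem:forest}.

\subsection{Sequences of matrices in the Toeplitz algebra}
Identify $\ell^2(I_\nu)$ isometrically with the subspace of $\ell^2(\Theta_\nu)$ consisting of the functions that are constant on the fibres of $c$. Extending operators by zero, we obtain from \eqref{eq:decomp} a $*$-homomorphism
\[
\kappa:\prod_\nu B(\ell^2(I_\nu))\to B(\ell^2(P)),\qquad\kappa(T)=0\oplus\bigoplus_\nu T_\nu\otimes1 .
\]
In the product, let $U_1$ and $U_2$ be the unitaries that act on every $I_\nu$ as translation by $(1,0)$ and by $(0,1)$. For $j\in\N_0$ and $k\in\N$, let $Q_{j,k}$ be the projection whose component at $\nu=(j,n)$ with $n\geq k$ is the characteristic function of $\{(i_1,i_2)\in I_\nu:k!\mid i_2\}$, and whose other components vanish. Let $\Cc$ be the $C^*$-algebra generated by $U_1$, $U_2$, the $Q_{j,k}$ and $\bigoplus_\nu B(\ell^2(I_\nu))$.

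\begin{prop}\label{prop:kappa}
We have $\kappa(\Cc)\subset E_eB_\Gamma E_e\subset\T(P)$. If $R\in B(\ell^2(I_\nu))$ is a projection of rank $m$, then $[\kappa(R)]=m[1]$ in $K_0(\T(P))$.
\end{prop}

\begin{proof}
The second inclusion follows from \eqref{eq:corner}. For $1\leq a\leq9$ put
\[
b_a=\sum_{s\in S_a}E_e\lambda_s^*E_e\in E_eB_\Gamma E_e .
\]
Since $\lambda_s^*\delta_{x\inv g}=\delta_{(xs)\inv g}$, the operator $b_a$ acts on $\ell^2(X(g))$ by moving each vertex along the edge of type $a$ that leaves it, if that edge stays in $X(g)$, and by killing the vertex otherwise. Hence
\[
h=\sum_{a=1}^7(b_a+b_a^*)
\]
acts as the adjacency operator of the graph formed on $X(g)$ by the edges of type at most $7$.

On $H'$ these graphs are forests of degree at most $14$, so there $h$ has norm at most $2\sqrt{13}$. On $\ell^2(\Theta_\nu)$ it acts as the scalar $14$ on $\ell^2(I_\nu)$, and by \eqref{eq:gap} it has norm less than $13$ on the orthogonal complement. So the spectrum of $h$ lies in $[-13,13]\cup\{14\}$. The spectral projection $f$ at $14$ therefore belongs to $E_eB_\Gamma E_e$, and $f=\kappa(1)$.

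On $\Theta_\nu$ the operators $b_8$ and $b_9$ are permutations that carry the fibre over $i$ onto the fibres over $i+(1,0)$ and $i+(0,1)$. Thus $fb_8f=\kappa(U_1)$ and $fb_9f=\kappa(U_2)$. Next let $z=\{(e,(j,k))\}\in\E$. We have $z\leq x\inv g$ if and only if $(x,(j,k))\in F(g)$. By the definition of $\theta_\nu$, this gives $fE_zf=\kappa(Q_{j,k})$.

Finally, for $x,y\in\Theta_\nu$ the elements $x\inv\theta_\nu$ and $y\inv\theta_\nu$ lie in $P$, and
\[
V_{x\inv\theta_\nu}V_{y\inv\theta_\nu}^*=\lambda_{x\inv y}E_{y\inv\theta_\nu}\in E_eB_\Gamma E_e .
\]
These operators are matrix units for the copy $B(\ell^2(\Theta_\nu))\otimes1$ of a full matrix algebra in \eqref{eq:decomp}, which contains $\kappa(B(\ell^2(I_\nu)))$. The diagonal matrix units are range projections of isometries in $\T(P)$, so their class is $[1]$. This proves the remaining assertions.
\end{proof}

\section{The $K$-theory of the Toeplitz algebra}\label{sec:main}

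We keep the notation of Section~\ref{sec:expanders}. The projections $Q_{j,k}$ commute with $U_1$, so we may define classes
\[
\xi_{j,k}=[Q_{j,k}]-[Q_{0,k}]\in K_0(\Cc),\qquad\eta_{j,k}=[1+(U_1-1)Q_{j,k}]\in K_1(\Cc),\qquad j,k\in\N .
\]
The map $\kappa$ carries them both to $K_*(\T(P))$ and to $K_*(B_\Gamma)$, and the two images agree in $K_*(B_G)$.

\begin{lem}\label{lem:divisible}
In $K_*(\T(P))$ we have $\kappa_*\xi_{j,k}=(k+1)\,\kappa_*\xi_{j,k+1}$ and $\kappa_*\eta_{j,k}=(k+1)\,\kappa_*\eta_{j,k+1}$.
\end{lem}

\begin{proof}
For $j\in\N_0$ let $R_{j,k}$ be the component of $Q_{j,k}$ at $\nu=(j,k)$. It has rank $k!$. Sorting the multiples of $k!$ by their residues modulo $(k+1)!$ gives
\[
Q_{j,k}=R_{j,k}+\sum_{a=0}^kU_2^{\,a\cdot k!}\,Q_{j,k+1}\,U_2^{-a\cdot k!}.
\]
The summands are mutually orthogonal projections that commute with $U_1$. By Proposition~\ref{prop:kappa}, the class $[\kappa(R_{j,k})]=k!\,[1]$ does not depend on $j$, which gives the first identity. For the second, $1+(U_1-1)Q_{j,k}$ is the product of $k+1$ unitary conjugates of $1+(U_1-1)Q_{j,k+1}$ and of the unitary $1+(U_1-1)R_{j,k}$. The latter has finite spectrum, so its class in $K_1$ is zero.
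\end{proof}

The classes in degree zero will be detected by ranks. In degree one we use winding numbers.

\begin{lem}\label{lem:winding}
For each $j\in\N$ there is a homomorphism $\omega^j:K_1(B_\Gamma)\to\prod_n\Z/\bigoplus_n\Z$ such that $\omega^j(\kappa_*\eta_{i,k})=0$ for $i\neq j$, while $\omega^j(\kappa_*\eta_{j,k})$ is the class of the sequence $(n!/k!)_{n\geq k}$.
\end{lem}

\begin{proof}
For $\nu=(j,n)$ write $\pi_n=\pi_{\theta_\nu}$, and identify its Hilbert space with $\ell^2(\Gamma)$ by letting $\delta_x$ stand for $\delta_{x\inv\theta_\nu}$. For each $x\in\Gamma$ choose a point $\hat x\in\Theta_\nu$ nearest to $x$ in the word metric, and define a diagonal unitary by
\[
W_n\delta_x=\exp\bigl(2\pi i\,c_1(\hat x)/n!\bigr)\delta_x .
\]
We claim that
\begin{equation}\label{eq:commute}
\|W_n\pi_n(b)-\pi_n(b)W_n\|\to0\quad\text{as }n\to\infty,\qquad\text{for every }b\in B_\Gamma .
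\end{equation}
It suffices to consider $b=E_h\lambda_\gamma$. Choose a point $(\gamma_0,\sigma)$ of the set $\bar h\in\E$. The vector $\pi_n(b)\delta_x$ is either $0$ or $\delta_{y}$ with $y=x\gamma\inv$. In the second case \eqref{eq:piE} gives $y\bar h\subset\theta_\nu$, so $y\gamma_0\in\Theta_\nu$. Then $y$ and $x$ lie within distance $|\gamma_0|$ and $|\gamma_0|+|\gamma|$ of $\Theta_\nu$, respectively. Hence $\hat x$ and $\hat y$ are at distance at most $2|\gamma_0|+2|\gamma|$. The embedding of $\Theta_\nu$ is isometric, and $c_1$ changes by at most one along an edge. So the norm in \eqref{eq:commute} is at most $4\pi(|\gamma_0|+|\gamma|)/n!$, which proves the claim.

Let $B'$ be the set of $b\in B_\Gamma$ such that every $\pi_n(b)$ has finite rank. It is a dense $*$-subalgebra, and it contains $E_eB_\Gamma E_e$. For an invertible $w\in1+M_N(B')$ consider the multiplicative commutator
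\[
C_n(w)=W_n\pi_n(w)W_n^*\pi_n(w)\inv ,
\]
where $W_n$ acts diagonally on $N$ copies of $\ell^2(\Gamma)$. It is a finite rank perturbation of the identity and has determinant one. By \eqref{eq:commute}, $\|C_n(w)-1\|\to0$. Hence for large $n$ the number
\[
\omega_n(w)=\frac1{2\pi i}\Tr\log C_n(w)
\]
is defined and is an integer.

Suppose that the segment $w_t=(1-t)w_0+tw_1$ consists of invertible elements of $1+M_N(B')$. Then $\|C_n(w_t)-1\|\to0$ uniformly in $t$, and for fixed $n$ the rank of $C_n(w_t)-1$ is bounded. So for large $n$ the integer $\omega_n(w_t)$ depends continuously on $t$, and is therefore constant. By density, every class in $K_1(B_\Gamma)$ has a representative in some $1+M_N(B')$, and homotopic representatives are joined by a finite chain of such segments. Since $\omega_n$ is additive under direct sums and vanishes at the identity, the formula $\omega^j[w]=(\omega_n(w))_n$ defines a homomorphism to $\prod_n\Z/\bigoplus_n\Z$.

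Now let $w=1+\kappa((U_1-1)Q_{i,k})$. If $i\neq j$, then $\pi_n(w)=1$ for all $n$. Suppose $i=j$ and $n\geq k$. The unitary $W_n$ preserves the subspace $\ell^2(I_\nu)$, where it commutes with $Q_{j,k}$ and satisfies $W_nU_1W_n^*=e^{2\pi i/n!}U_1$. So $C_n(w)$ is the scalar $e^{2\pi i/n!}$ on the range of the component of $Q_{j,k}$ at $\nu$, and is the identity on the orthogonal complement. This range has dimension $(n!)^2/k!$, whence $\omega_n(w)=n!/k!$ for large $n$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
There is a countable torsion-free quasi-lattice ordered group $(G,P)$, equipped with a weight $\ell$, that has the following properties.
\begin{enumerate}
\item Each of $K_0(\T(P))$ and $K_1(\T(P))$ contains a copy of $\bigoplus_\N\Q$, and hence of every countable torsion-free abelian group.
\item For every $\beta>\beta_c$ there is a unique KMS$_\beta$ state $\phi_\beta$ on $\T(P)$. There is a $\sigma$-invariant projection $f\in\T(P)$ such that $\phi_\beta(f)$ is a power series in $e^{-\beta}$ with infinitely many nonzero coefficients.
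\end{enumerate}
\end{thm}

\begin{proof}
We take the pair $(G,P)$ constructed in Section~\ref{sec:expanders}. The group $G=\Gamma*F$ is torsion-free because $\Gamma$ is.

Let $(\epsilon_j)_{j\in\N}$ be the standard basis of $\bigoplus_\N\Q$. By Lemma~\ref{lem:divisible} there are homomorphisms $\Phi_i:\bigoplus_\N\Q\to K_i(\T(P))$ with
\[
\Phi_0(\epsilon_j/k!)=\kappa_*\xi_{j,k},\qquad\Phi_1(\epsilon_j/k!)=\kappa_*\eta_{j,k}.
\]
We show that they are injective. Every element of the domain has the form $v=\sum_jm_j\epsilon_j/k!$ for some $k$ and finitely many integers $m_j$.

Suppose $\Phi_0(v)=0$. Then the class $\xi=\sum_jm_j\kappa_*\xi_{j,k}\in K_0(B_\Gamma)$ vanishes in $K_0(B_G)$, so $\xi\in K_0^D$ by Lemma~\ref{lem:PV}. For $y\in\E$ we have $F(y)=y$. Hence $\pi_y\circ\kappa=0$ unless $y$ is a translate of some $\theta_\nu$, and in particular $\rk_y(\xi)=0$ for every non-maximal $y$. On the other hand
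\[
\rk_{\theta_{(j,n)}}(\xi)=m_j\,(n!)^2/k!\qquad\text{for all }j\geq1\text{ and }n\geq k .
\]
The sets $\theta_{(j,n)}$ lie in distinct orbits, so Lemma~\ref{lem:rank} forces $m_j=0$ for every $j$.

Suppose $\Phi_1(v)=0$. Then the class $\sum_jm_j\kappa_*\eta_{j,k}\in K_1(B_\Gamma)$ vanishes in $K_1(B_G)$, so it is zero by Lemma~\ref{lem:PV}. Applying $\omega^j$, we find that $m_j\,n!/k!=0$ for all large $n$. Again every $m_j$ is zero. This proves (1).

The uniqueness in (2) was recalled in Section~\ref{sec:background}. The projection $f=\kappa(1)$ lies in $E_eB_\Gamma E_e$, so it is $\sigma$-invariant because $\ell$ vanishes on $\Gamma$. We have $\ell(x\inv\theta_\nu p)=\ell(\theta_\nu)+\ell(p)$ for $x\in\Theta_\nu$ and $p\in P$. Therefore \eqref{eq:gibbs} and \eqref{eq:decomp} give
\[
\phi_\beta(f)=\sum_\nu|I_\nu|\,e^{-\beta\ell(\theta_\nu)} .
\]
This sum converges and has infinitely many terms, all with positive integer coefficients. So infinitely many distinct exponents occur.
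\end{proof}

\begin{corollary}
There is a compactly aligned product system with coefficient algebra $A$, over a Noetherian quasi-lattice ordered monoid $P$, such that the inclusion of $A$ in the reduced Nica-Toeplitz algebra is not rationally surjective on $K_0$ or on $K_1$. The monoid $P$ embeds in a group, but in no group that satisfies the Baum--Connes conjecture with coefficients.
\end{corollary}

\begin{proof}
Take the monoid of Theorem~\ref{thm:main} and the product system with all fibres equal to $\C$. An embedding of $P$ in a group satisfying the conjecture would give \eqref{eq:formula}, by \cite{Li22}.
\end{proof}

\section{Positivity and property (T)}\label{sec:T}

We turn to the universal algebra. Let $(G,P)$ be lattice ordered. Then $G=P\inv P$, and by \cite{LR96} and \cite{La00} the algebra $C^*(P)$ is the corner $E_e(D\rtimes G)E_e$ of the full crossed product, with $V_p$ corresponding to $u_pE_e$. Here $u_g$ denotes the canonical unitary.

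If $s$ and $t$ are distinct elements of length one and $m=\ell(s\vee t)$, then condition \eqref{eq:pos} for $J=\{s,t\}$ reads
\[
1-2e^{-\beta}+e^{-m\beta}\geq0 .
\]
For $m=3$ this is the inequality that produces the KMS-gap of the braid monoids in \cite[Section 6]{GLL}. In the next proof we apply the same positivity to a bounded sequence in place of $(e^{-\beta n})_{n\in\Z}$.

\begin{thm}\label{thm:T}
Let $(G,P)$ be lattice ordered and let $\ell:G\to\Z$ be a homomorphism. Suppose that $P$ is generated by elements of length one, of which there are at least two, and that $G_0=\ker\ell$ has property (T). If $L\subset G_0$ has finite index and is normal in $G$, then $C^*(G/L)$ is isomorphic to a direct summand of $C^*(P)$.
\end{thm}

\begin{proof}
Represent $D\rtimes G$ faithfully and nondegenerately on a Hilbert space, and let $z$ be the projection onto the $L$-invariant vectors. The group $L$ has property (T), so $z$ belongs to the $C^*$-algebra generated by $\{u_g:g\in L\}$, see \cite{AW}. Hence $E_ez\in D\rtimes G$. Since $L$ is normal, $z$ commutes with every $u_g$.

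Fix a vector $\xi$ in the range of $z$. For $h\in G$ the sum
\[
\sum_{gL\in G_0/L}\langle E_hu_g\xi,u_g\xi\rangle
\]
is unchanged when $h$ is multiplied on the left by an element of $G_0$. So it depends only on $n=\ell(h)$, and we denote it by $a_n$. The sequence $(a_n)_{n\in\Z}$ is bounded.

Let $s\neq t$ be elements of $P$ of length one, and put $m=\ell(s\vee t)\geq2$. From $E_h\geq E_{hs}$ we get $d_n:=a_n-a_{n+1}\geq0$. From
\[
E_h-E_{hs}-E_{ht}+E_{h(s\vee t)}=(E_h-E_{hs})(E_h-E_{ht})\geq0
\]
we get $a_n-2a_{n+1}+a_{n+m}\geq0$, that is, $d_n\geq d_{n+1}+\dots+d_{n+m-1}$. Thus $(d_n)$ is nonnegative, nonincreasing and summable over $\Z$, so it vanishes identically.

It follows that $E_h\xi=E_{hs}\xi$ for every $h\in G$ and every generator $s$ of $P$. These generators also generate $G$, so $\eta=E_h\xi$ does not depend on $h$. Then $E_h(\xi-\eta)=0$ for all $h$, and $\xi=\eta$ by nondegeneracy. We have shown that $E_hz=z$ for all $h$.

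Consequently $z$ is a central projection of $D\rtimes G$ that lies in the corner $C^*(P)$. The summand $zC^*(P)=z(D\rtimes G)$ is spanned by the elements $u_gz$, so it is a quotient of $C^*(G/L)$. Conversely, since $G$ is directed, $E_h\mapsto1$ defines a $G$-invariant character of $D$. This character induces a homomorphism $D\rtimes G\to C^*(G/L)$ that sends $u_gz$ to the canonical unitary of $gL$. So the quotient map is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:building}
For every prime power $q$ and every $d\geq3$ there is a lattice ordered group $(G,P)$ such that $P$ is generated by $(q^d-1)/(q-1)$ atoms, carries a weight equal to one on each atom, and both $K_0(C^*(P))$ and $K_1(C^*(P))$ have infinite rank.
\end{corollary}

\begin{proof}
Let $\mathsf k=\FF_q((\varpi))$, with valuation $v$ and ring of integers $\Oc$. Cartwright and Steger \cite{CS} construct a subgroup $\bar G$ of $PGL_d(\mathsf k)$ that acts simply transitively on the homothety classes of $\Oc$-lattices in $\mathsf k^d$. Its preimage $G$ in $GL_d(\mathsf k)/\Oc^\times$ acts simply transitively on the lattices themselves. Put
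\[
P=\{g\in G:g\Oc^d\subset\Oc^d\},\qquad\ell(g)=v(\det g).
\]
Then $g\leq h$ means $h\Oc^d\subset g\Oc^d$, so intersections and sums of lattices make $(G,P)$ lattice ordered. The elements of $P$ of length one correspond to the hyperplanes of $\FF_q^d$. They generate $P$, as one sees by taking composition series, and it follows that $\ell$ is a weight.

The group $G_0=\ker\ell$ is isomorphic to a subgroup of finite index in $\bar G$, which is a cocompact lattice in $PGL_d(\mathsf k)$. So $G_0$ has property (T) \cite[Chapter 1]{BHV}. It is infinite, finitely generated and linear, hence residually finite. It therefore has a strictly decreasing sequence of characteristic subgroups $L$ of finite index, and along this sequence the number $k_L$ of irreducible representations of $G_0/L$ tends to infinity.

We have $C^*(G/L)=C^*(G_0/L)\rtimes\Z$, with $\Z$ generated by an atom $s$. Since $\varpi$ is central and $s^d\varpi\inv\in G_0$, the element $s^d$ acts on $G_0/L$ by an inner automorphism. So $\Z$ has at least $k_L/d$ orbits on the irreducible representations of $G_0/L$. Each orbit contributes to $C^*(G/L)$ a direct summand that is a matrix algebra over $C(\TT)$. By Theorem~\ref{thm:T}, both $K$-groups of $C^*(P)$ have rank at least $k_L/d$ for every such $L$.
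\end{proof}

\begin{rem}
The smallest monoid in Corollary~\ref{cor:building} has seven generators. The projection $z$ in Theorem~\ref{thm:T} vanishes in the reduced algebra when $G_0$ is infinite, so these examples give no information about $\T(P)$. In Theorem~\ref{thm:main}, on the other hand, the expanders lie in pairwise distinct orbits of the poset, and this is what makes the set of atoms infinite. Whether \eqref{eq:formula} holds for every finitely generated Noetherian quasi-lattice ordered monoid remains open.
\end{rem}

\end{document}
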